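\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\law}{\operatorname{Law}}
\newcommand{\sbbc}{\prec_{s\beta}}

\begin{document}

\title{Explicit and strong versions of the biased Strassen theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A one-step martingale is $\beta$-biased if its conditional law gives mass at least $\beta$ to the maximum of its support, and strongly $\beta$-biased if this mass exceeds $\beta$. Acciaio, Beiglb\"ock, Kolosov and Pammer characterized the marginals of $\beta$-biased martingales by a test over all continuous functions of linear growth. They left open whether there is a similar criterion in the strong case. We replace their test by explicit inequalities for truncated call prices, and construct a $\beta$-biased martingale whose conditional maximum is stochastically minimal. From this we derive a Strassen theorem for strongly biased martingales. It holds for every $\beta$ if one marginal is atomless, and for all but countably many $\beta$ otherwise. Exceptions are unavoidable: for each $\beta$ the strong order is a complete analytic relation, so no Borel family of tests describes it for all marginals.
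\end{abstract}

\section{Introduction}

By Strassen's theorem \cite{St65}, two laws $\mu,\nu\in\Pc_1(\R)$ are the marginals of a martingale exactly when they are in convex order, $\mu\prec\nu$. On the line this can be checked by comparing means and call prices. Motivated by American options, Acciaio, Beiglb\"ock, Kolosov and Pammer \cite{ABKP} studied the same question for a smaller class of martingales.

For $\rho\in\Pc_1(\R)$ put $S(\rho):=\sup\operatorname{supp}\rho$ and $\Gamma(\rho):=\rho(\{S(\rho)\})$, with $\Gamma(\rho)=0$ if $S(\rho)=\infty$. We call these numbers the \emph{peak} and the \emph{bias} of $\rho$. A \emph{martingale from $\mu$ to $\nu$} consists of $X\sim\mu$, $Y\sim\nu$ and a $\sigma$-field $\F_0$ with $\E[Y|\F_0]=X$. We always write
\[
\kappa:=\law(Y|\F_0),\qquad M:=S(\kappa),\qquad \Gamma:=\Gamma(\kappa).
\]
Fix $\beta\in(0,1)$. The martingale is \emph{$\beta$-biased} if $\Gamma\ge\beta$ a.s., and \emph{strongly $\beta$-biased} if $\Gamma>\beta$ a.s. We write $\mu\sbbc\nu$ if there is a strongly $\beta$-biased martingale from $\mu$ to $\nu$. For $g$ in the space $C_L(\R)$ of continuous functions of linear growth, let
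\[
g_\beta(x):=\inf\{\rho(g):\rho\in\Pc_1(\R),\ \bar\rho=x,\ \Gamma(\rho)\ge\beta\}.
\]
The main theorem of \cite{ABKP} states that a $\beta$-biased martingale from $\mu$ to $\nu$ exists if and only if
\begin{equation}\label{eq:abkp}
\mu(g_\beta)\le\nu(g)\qquad\text{for all }g\in C_L(\R).
\end{equation}
This leaves two problems. First, \eqref{eq:abkp} involves all of $C_L(\R)$, and its proof by duality does not exhibit a martingale. Second, it is the strong order that appears in the no-arbitrage condition for American puts announced in \cite{ABKP}, and the authors state that they know no simple Strassen-type criterion for it. They characterize both orders by the existence of suitable Poisson integrals, and give explicit criteria when $\mu$ is a Dirac measure \cite[Corollary 2.5, Lemma 3.6]{ABKP}. We are not aware of later progress on either problem.

We treat both through the law of the peak. Throughout, $\mu$ and $\nu$ have the same mean. Set
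\[
\varphi_y(x,m):=\max\{0,\,x-y,\,\beta(m-y)\},\qquad C_\nu(y,k):=\int_{(-\infty,k]}(w-y)_+\,\nu(dw).
\]
Writing $F$ and $Q$ for distribution and quantile functions, we call a probability $\eta$ \emph{admissible} if $\beta\eta\le\nu$ and
\begin{equation}\label{eq:D}
D_\eta(y,k):=C_\nu(y,k)-\int_0^{F_\eta(k)}\varphi_y(Q_\mu(u),Q_\eta(u))\,du\ \ge\ 0\qquad\text{for all }y\le k.
\end{equation}
There is no need to search for $\eta$, because a monotone iteration finds it. For nondecreasing right-continuous $U:\R\to[0,1]$ define
\begin{align*}
\Phi_U(y,u)&:=\int_0^\infty\big(u-F_\mu(y+t)\wedge U(y+t/\beta)\big)_+\,dt,\\
AU(k)&:=\max\{u\in[0,1]:\Phi_U(y,u)\le C_\nu(y,k)\text{ for all }y\le k\},\\
TU(k)&:=\inf_{j\le k}\big\{AU(j)+\nu((j,k])/\beta\big\}.
\end{align*}

\begin{theorem}[Explicit $\beta$-biased Strassen]\label{thm:explicit}
The following are equivalent:
\begin{enumerate}
\item there is a $\beta$-biased martingale from $\mu$ to $\nu$;
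\item there is an admissible law;
\item $(T^nF_\mu)(+\infty)=1$ for every $n\ge1$.
\end{enumerate}
The admissible laws are exactly the laws of the peaks of such martingales, and each is attained with $(X,M)$ comonotone. Under the above conditions, $T^nF_\mu$ decreases to the distribution function of an admissible law $\eta_*$, and $Q_{\eta_*}\le Q_\eta$ for every admissible $\eta$.
\end{theorem}

The minimal law $\eta_*$ is the key to our second result. Call $\beta$ \emph{resonant} for $(\mu,\nu)$ if
\[
x=\beta r+(1-\beta)l\qquad\text{for some atom $x$ of $\mu$ and some atoms $l<r$ of $\nu$.}
\]
A given pair has at most countably many resonant values. It has none if $\mu$ or $\nu$ is atomless.

\begin{theorem}[Strongly $\beta$-biased Strassen]\label{thm:strong}
Suppose that $\beta$ is not resonant for $(\mu,\nu)$. Then $\mu\sbbc\nu$ if and only if for every $\varepsilon>0$ there is $\gamma\in(\beta,1)$ such that
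\begin{equation}\label{eq:S}
\mu\big(g_\gamma\wedge(g_\beta+1)\big)\le\nu(g)+\varepsilon\qquad\text{for all }g\in C_L(\R).
\end{equation}
\end{theorem}

Duality alone shows that this condition holds exactly when $\P(\Gamma=\beta)$ can be made arbitrarily small. The difficulty is to attain the value zero, since the constraint $\Gamma>\beta$ is not closed. In the resonant case attainment can fail even for finitely supported marginals (Example~\ref{ex:finite}).

For arbitrary marginals, resonant or not, the strong order corresponds to strict inequalities in \eqref{eq:D}. Put $z(x,m):=(x-\beta m)/(1-\beta)$. An admissible $\eta$ is \emph{strictly admissible} if, for almost every $u\in(0,1)$ and $(x,m)=(Q_\mu(u),Q_\eta(u))$,
\[
d_\eta(y,m):=\inf_{k\ge m}D_\eta(y,k)>0\qquad\text{for all }y\in[z(x,m),m).
\]

\begin{theorem}\label{thm:strict}
We have $\mu\sbbc\nu$ if and only if there is a strictly admissible law.
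\end{theorem}

Unlike \eqref{eq:abkp}, this criterion asks for the existence of an auxiliary measure. Our last result shows that it cannot be replaced by any family of Borel tests.

\begin{theorem}\label{thm:analytic}
For each $\beta\in(0,1)$ the set $\{(\mu,\nu)\in\Pc_1(\R)^2:\mu\sbbc\nu\}$ is complete analytic, and so is not Borel. Consequently there are no standard Borel space $\mathcal G$ and Borel set $R\subseteq\Pc_1(\R)^2\times\mathcal G$ such that
\[
\mu\sbbc\nu\quad\Longleftrightarrow\quad(\mu,\nu,g)\in R\ \text{ for all }g\in\mathcal G.
\]
\end{theorem}

Here $g$ may stand for a test function or a sequence of them, and $R$ may combine strict and weak inequalities in any Borel way.

\paragraph{Related work and methods.}
Our construction of martingales rests on the shadow couplings of Beiglb\"ock and Juillet \cite{BeJu16,BeJu21}. Once the peak is fixed, what remains is a martingale transport with a one-sided constraint. For such constraints Bayraktar, Zhang and Zhou \cite{BZZ} give an existence criterion through envelopes, and Bayraktar and Zhang \cite{BZ} solve a case with uniform marginals. As in \cite{ABKP}, we use the weak transport duality of \cite{BaBePa}. We also borrow from \cite{ABKP} a decomposition of biased laws. Selecting a least degenerate solution by countable mixing is a familiar device, used for martingale transport in \cite{DMT}. The reduction from trees behind Theorem~\ref{thm:analytic} follows the usual pattern of descriptive set theory \cite{Ke}.

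\paragraph{Notation.}
The space $\Pc_1(\R)$ of probabilities with finite first moment carries the $1$-Wasserstein topology, and $\bar\rho$ is the mean of $\rho$. Quantile functions are left-continuous, so $Q_\rho(u)\le k$ if and only if $u\le F_\rho(k)$. Lebesgue measure on $(0,1)$ is $\lambda$, and $V$ denotes a random variable with law $\lambda$. A \emph{half-line} is a set of the form $(-\infty,k]$, $(-\infty,k)$ or $\R$. Any union of half-lines is already the union of countably many of them.

\section{Admissible laws and explicit biased Strassen}

This section proves Theorem~\ref{thm:explicit}. We first identify the possible laws of the peak, and then find the smallest one.

For a half-line $I$, a point $y\in\R$ and a probability $\eta\le\nu/\beta$, we extend \eqref{eq:D} by
\[
D_\eta(y,I):=\int_I(w-y)_+\,\nu(dw)-\int_0^{\eta(I)}\varphi_y(Q_\mu,Q_\eta)\,d\lambda .
\]
The last integral can be taken over $\{Q_\eta\in I\}$. Hence $D_\eta(y,\cdot)$ is continuous along monotone sequences of half-lines. For $t\ge0$ we have $\varphi_y(x,m)\le t$ exactly when $x\le y+t$ and $m\le y+t/\beta$. The layer cake formula therefore gives
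\begin{equation}\label{eq:layer}
\int_0^u\varphi_y(Q_\mu,Q_\eta)\,d\lambda=\Phi_{F_\eta}(y,u),\qquad u\in[0,1].
\end{equation}
If $\eta$ is admissible, then $D_\eta(k,k)\ge0$ forces $Q_\mu\le k$ on $(0,F_\eta(k))$. Thus $F_\eta\le F_\mu$ and $Q_\mu\le Q_\eta$. It follows that $D_\eta(y,k)=0$ for $y\ge k$, and that $D_\eta(y,I)\ge0$ for all $y$ and $I$.

\subsection{The law of the peak}

\begin{lemma}\label{lem:necessary}
Consider a $\beta$-biased martingale from $\mu$ to $\nu$ and let $\eta=\law(M)$. Then $\eta$ is admissible. More precisely, for every $y\in\R$ and every half-line $I$,
\begin{equation}\label{eq:slack}
D_\eta(y,I)\ \ge\ \E\big[\E[(Y-y)_+|\F_0]-\varphi_y(X,M);\,M\in I\big]+\int_0^\infty\Delta(t)\,dt,
\end{equation}
where, with $I_t:=I\cap(-\infty,y+t/\beta]$,
\[
\Delta(t):=F_\mu(y+t)\wedge\eta(I_t)-\P(X\le y+t,\ M\in I_t)\ge0,
\]
and where
\begin{equation}\label{eq:jensen}
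\E[(Y-y)_+|\F_0]\ge\max\{0,\,X-y,\,\Gamma(M-y)\}\ge\varphi_y(X,M).
\end{equation}
\end{lemma}

\begin{proof}
For a Borel set $B$ we have $\nu(B)=\E[\kappa(B)]\ge\beta\,\P(M\in B)$, so $\beta\eta\le\nu$. Jensen's inequality and $\kappa\ge\Gamma\delta_M$ give \eqref{eq:jensen}. Since $Y\le M$,
\[
\int_I(w-y)_+\,\nu(dw)\ge\E[(Y-y)_+;\,M\in I].
\]
Moreover,
\[
\E[\varphi_y(X,M);\,M\in I]=\int_0^\infty\big(\eta(I)-\P(X\le y+t,\ M\in I_t)\big)\,dt .
\]
The same formula holds for the comonotone pair $(Q_\mu(V),Q_\eta(V))$, for which the probability equals $F_\mu(y+t)\wedge\eta(I_t)$. Subtracting the two formulas yields \eqref{eq:slack}.
\end{proof}

For the converse we recall three facts about finite measures with finite first moment.
\begin{itemize}
\item[(a)] If $\zeta(f)\le\rho(f)$ for all nonnegative convex $f$, then $\zeta\prec\theta$ for some measure $\theta\le\rho$ \cite[Proposition 4.4]{BeJu16}.
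\item[(b)] Among these $\theta$ there is a smallest one in convex order, the \emph{shadow} of $\zeta$ in $\rho$ \cite[Lemma 4.6]{BeJu16}.
\item[(c)] Let $(V,Z)$ be a random pair with $V\sim\lambda$ and $\law(Z)\prec\rho$. On an extension of the probability space there is $W\sim\rho$ with $\E[W|V,Z]=Z$ such that, for every $u$, the measure $\P(W\in\cdot\,,V\le u)$ is the shadow of $\P(Z\in\cdot\,,V\le u)$ in $\rho$ \cite[Theorem 1.1]{BeJu21}.
\end{itemize}
In the next lemma the choice $Z=z(X,M)$ is always allowed. Other choices are needed in Section~\ref{sec:strong}.

\begin{lemma}\label{lem:construct}
Let $\eta$ be admissible, and put $X=Q_\mu(V)$ and $M=Q_\eta(V)$. Let $Z\le M$ be integrable, with $\E[Z|V]=z(X,M)$ and
\begin{equation}\label{eq:budget}
\E\big[(Z-y)_+-(z(X,M)-y)_+;\,M\le k\big]\le D_\eta(y,k)\qquad\text{for all }y\le k.
\end{equation}
Then there is $W\le M$ with $\E[W|V,Z]=Z$ such that $\F_0=\sigma(V)$ and
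\[
\kappa=\beta\delta_M+(1-\beta)\law(W|V)
\]
define a $\beta$-biased martingale from $\mu$ to $\nu$ with initial value $X$ and peak $M$.
\end{lemma}

\begin{proof}
The probability $\rho:=(\nu-\beta\eta)/(1-\beta)$ has mean $\E[Z]$. Write $\rho_k$ for its restriction to $(-\infty,k]$. For $x\le m$ we have
\[
\varphi_y(x,m)=\beta(m-y)_++(1-\beta)(z(x,m)-y)_+ ,
\]
and hence
\[
D_\eta(y,k)\le\frac{D_\eta(y,k)}{1-\beta}=\int(w-y)_+\,\rho_k(dw)-\E[(z(X,M)-y)_+;\,M\le k].
\]
With $\zeta_k:=\P(Z\in\cdot\,,M\le k)$, condition \eqref{eq:budget} now gives
\begin{equation}\label{eq:calls}
\int(w-y)_+\,\zeta_k(dw)\le\int(w-y)_+\,\rho_k(dw),\qquad y\le k.
\end{equation}
Letting $k\to\infty$ shows $\law(Z)\prec\rho$. Take $W$ as in (c). All claims follow once we show $W\le M$.

Fix $k$. Both $\zeta_k$ and $\rho_k$ are carried by $(-\infty,k]$. By \eqref{eq:calls}, the inequality $\zeta_k(f)\le\rho_k(f)$ holds for calls with strike $y\le k$. Dividing by $|y|$ and letting $y\to-\infty$ gives it for $f=1$. It also holds for puts $f(w)=(y-w)_+$ with $y\le k$, because then $\zeta_k(f)\le\E[f(Z)]\le\rho(f)=\rho_k(f)$. On $(-\infty,k]$, every nonnegative convex function is an increasing limit of nonnegative combinations of these functions.

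By (a) there is therefore $\theta\le\rho_k$ with $\zeta_k\prec\theta$. By (b) the shadow of $\zeta_k$ in $\rho$ precedes $\theta$ in convex order, so it is carried by $(-\infty,k]$. Since $\{M\le k\}=\{V\le F_\eta(k)\}$, we get $W\le k$ a.s.\ on $\{M\le k\}$. Letting $k$ run through the rationals gives $W\le M$.
\end{proof}

\subsection{The smallest admissible law}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Lemma~\ref{lem:necessary}, and Lemma~\ref{lem:construct} with $Z=z(X,M)$, prove (1)$\Leftrightarrow$(2) and the assertion about the laws of peaks. It remains to study the iteration.

\medskip\emph{Step 1: properties of $T$.}
The function $\Phi_U(y,u)$ is nonincreasing in $y$ and in $U$. In $u$ it is nondecreasing and left-continuous, and it vanishes at $u=0$. So the maximum defining $AU$ exists, and $A$ and $T$ preserve the pointwise order. The constraint at $y=k$ reads $\Phi_U(k,u)=0$, which by right-continuity implies $u\le U(k)$. Thus
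\[
TU\le AU\le U .
\]
Let $k<k'$ and $u=AU(k)$. Then $\Phi_U(y,u)\le C_\nu(y,k')$ for $y\le k$, and $\Phi_U(y,u)=0$ for $y\ge k$. So $AU$ is nondecreasing. The definition of $T$ then gives
\begin{equation}\label{eq:incr}
0\le TU(k')-TU(k)\le\nu((k,k'])/\beta .
\end{equation}
In particular $TU$ is again nondecreasing and right-continuous. We also see that $TU=U$ exactly when $AU=U$ and the increments of $U$ obey the bound in \eqref{eq:incr}. By \eqref{eq:layer}, a probability $\eta$ is admissible if and only if $TF_\eta=F_\eta$.

\medskip\emph{Step 2: the limit.}
Let $U_n:=T^nF_\mu$, which decreases to some $U_*$. If $\eta$ is admissible, then $F_\eta\le F_\mu$, so $F_\eta=T^nF_\eta\le U_n$. This proves (2)$\Rightarrow$(3) and $F_\eta\le U_*$.

Conversely, assume (3). By \eqref{eq:incr}, $1-\nu((k,\infty))/\beta\le U_n(k)\le F_\mu(k)$ for $n\ge1$. These bounds and the bound on increments pass to $U_*$. Hence $U_*=F_{\eta_*}$ for a probability $\eta_*\le\nu/\beta$. Since $U_*\le AU_n$, we have $\Phi_{U_n}(y,U_*(k))\le C_\nu(y,k)$ for $y\le k$. Monotone convergence gives $\Phi_{U_*}(y,U_*(k))\le C_\nu(y,k)$, so $\eta_*$ is admissible.
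\end{proof}

Any admissible law can be made minimal on an initial range of quantiles.

\begin{lemma}\label{lem:splice}
Let $\theta$ be admissible and $u\in[0,1]$. The law with distribution function $F_\theta\vee(F_{\eta_*}\wedge u)$ is admissible. Its quantile function equals $Q_{\eta_*}$ up to $u$, and $Q_\theta$ after $u$.
\end{lemma}

\begin{proof}
For $v\le u$ we have $\Phi_{F_{\eta_*}\wedge u}(y,v)=\Phi_{F_{\eta_*}}(y,v)$, and truncation does not enlarge increments. So $F_{\eta_*}\wedge u$ is a fixed point of $T$. As $T$ preserves order and $TU\le U$, the maximum of two fixed points is a fixed point. The description of the quantiles follows from $F_\theta\le F_{\eta_*}$.
\end{proof}

\begin{example}
Let $\mu$ and $\nu$ be uniform on $[-1,1]$ and $[-c,c]$, where $c>1$. For admissible $\eta$ and $|k|<c$, put $u=F_\eta(k)$ and $v=F_\nu(k)$. Then $D_\eta(-c,k)\ge0$ implies $u^2+(c-1)u\le cv^2$, while $\beta\eta\le\nu$ implies $1-u\le(1-v)/\beta$. Letting $v\uparrow1$ gives $\beta\le(c+1)/(2c)$. The left-curtain coupling of \cite{BeJu16} attains this bound. It sends $2V-1$ to $-1+(c+1)V$ with probability $(c+1)/(2c)$, and to $-1-(c-1)V$ otherwise.
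\end{example}

\section{Strictly admissible laws and strongly biased Strassen}\label{sec:strong}

In this section we prove Theorems~\ref{thm:strict} and~\ref{thm:strong}, in that order. Both proofs study the cases of equality in \eqref{eq:D}.

\subsection{Blocked pairs}

Let $\eta$ be admissible and put $\Zc_\eta:=\{(y,I):D_\eta(y,I)=0\}$. Taking a monotone minimizing sequence of values $k$ shows that
\[
d_\eta(y,m)=\min\{D_\eta(y,I):I\text{ a half-line containing }m\}.
\]
Each $D_\eta(\cdot,I)$ is a difference of two nonincreasing $1$-Lipschitz functions. Hence $d_\eta$ is $1$-Lipschitz in $y$. It is also monotone in $m$, and therefore Borel.

\begin{definition}
A pair $(x,m)\in\R^2$ is \emph{blocked} for $\eta$ if there is $(y,I)\in\Zc_\eta$, called a \emph{witness}, with
\[
y<m,\qquad m\in I,\qquad x\le\beta m+(1-\beta)y .
\]
The witness is \emph{strict} if the last inequality is strict. We write $N_\eta$ for the set of blocked pairs.
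\end{definition}

A witness satisfies $\varphi_y(x,m)=\beta(m-y)>0$. A pair $(x,m)$ is blocked exactly when $d_\eta(\cdot,m)$ has minimum zero on $[z(x,m),m-1/n]$ for some $n$. So $N_\eta$ is Borel, and $\eta$ is strictly admissible if and only if $(Q_\mu,Q_\eta)\notin N_\eta$ almost everywhere.

\begin{lemma}\label{lem:blocked}
Let $\eta$ be admissible. Consider a $\beta$-biased martingale from $\mu$ to $\nu$ such that $\theta:=\law(M)$ satisfies $\Zc_\eta\subseteq\Zc_\theta$. Then
\[
\lambda\{(Q_\mu,Q_\theta)\in N_\eta\}\le\P((X,M)\in N_\eta)\le\P(\Gamma=\beta).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:necessary} to this martingale. For $(y,I)\in\Zc_\eta$, both terms on the right of \eqref{eq:slack} vanish.

\medskip\emph{Step 1: the second inequality.}
For rationals $a<b$, let $\Omega_{ab}$ be the event that $\Gamma(M-y)>\varphi_y(X,M)$ for all $y\in[a,b]$. Let $J_{ab}$ be the union of all $I$ such that $(y,I)\in\Zc_\eta$ for some $y\in[a,b]$. By \eqref{eq:jensen}, $\Omega_{ab}\cap\{M\in I\}$ is null for each such $I$. Hence $\Omega_{ab}\cap\{M\in J_{ab}\}$ is null.

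If $\Gamma>\beta$ and $(X,M)$ has a witness $(y,I)$, then $\Gamma(M-y)>\beta(M-y)=\varphi_y(X,M)$. By continuity in $y$, the outcome lies in one of these countably many null sets.

\medskip\emph{Step 2: the first inequality.}
Suppose $(y,I)\in\Zc_\eta$ and $y<m\in I$, and put $\xi:=\beta m+(1-\beta)y$. The function $\Delta$ is nonnegative and right-continuous, and has integral zero. It therefore vanishes at $t=\beta(m-y)$, which means
\begin{equation}\label{eq:frechet}
\P(X\le\xi,\ M\le m)=F_\mu(\xi)\wedge F_\theta(m).
\end{equation}
So each section $N^m:=\{x:(x,m)\in N_\eta\}$ is a union of half-lines $(-\infty,\xi]$ with $\xi$ satisfying \eqref{eq:frechet}. Let $(X',M'):=(Q_\mu(V),Q_\theta(V))$.

First let $m$ be an atom of $\theta$. The right side of \eqref{eq:frechet} is $\P(X'\le\xi,M'\le m)$. By comonotonicity, $\P(X\le\xi,M<m)\le\P(X'\le\xi,M'<m)$. Subtracting, and taking the union over $\xi$, gives
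\begin{equation}\label{eq:atoms}
\P(X\in N^m,\ M=m)\ge\P(X'\in N^m,\ M'=m).
\end{equation}

Next let $B$ be the set of non-atoms $m$ of $\theta$ with $0<F_\theta(m)<1$ and $Q_\mu(F_\theta(m))\in N^m$. Whenever $M'$ is not an atom we have $V=F_\theta(M')$. So the non-atoms contribute $\theta(B)$ to $\P((X',M')\in N_\eta)$. Put
\[
h(m):=\inf\{q\in\R:\P(X>q,\ M\le m)=0\}.
\]
The function $h$ is nondecreasing, and $\P(X>q,\,h(M)\le q)=0$ for each rational $q$. Hence $X\le h(M)$ a.s.

For $m\in B$ there is $\xi\in N^m$ that satisfies \eqref{eq:frechet} and $\xi\ge Q_\mu(F_\theta(m))$. Then $F_\mu(\xi)\ge F_\theta(m)$, so \eqref{eq:frechet} gives $h(m)\le\xi$. Thus $(X,M)\in N_\eta$ a.s.\ on $\{M\in B\}$, an event of probability $\theta(B)$. Adding \eqref{eq:atoms} over all atoms completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
The law $\eta$ of the peak of a strongly $\beta$-biased martingale is strictly admissible, by Lemma~\ref{lem:necessary} and Lemma~\ref{lem:blocked} with $\theta=\eta$. Conversely, let $\eta$ be strictly admissible. Put $X=Q_\mu(V)$, $M=Q_\eta(V)$ and $z=z(X,M)$.

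\medskip\emph{Step 1: a $\beta$-biased martingale with $\kappa([X,\infty))>\beta$.}
On $\{X=M\}$ set $Z=z=M$. On $\{X<M\}$ we have $z<X<M$, and
\[
H:=1\wedge\tfrac12\min_{y\in[z,X]}d_\eta(y,M)>0\quad\text{a.s.}
\]
There, given $V$, let $Z$ take the two values $z-H$ and $X$ and have mean $z$. The function
\[
e(y):=\E[(Z-y)_+|V]-(z-y)_+
\]
vanishes outside $[z-H,X]$. Its maximum is $e(z)=\E[(z-Z)_+|V]\le H$. By the Lipschitz property, $d_\eta(\cdot,M)\ge H$ on $[z-H,X]$. Therefore $e(y)\le D_\eta(y,k)$ on $\{M\le k\}$, and \eqref{eq:budget} holds.

Take the martingale of Lemma~\ref{lem:construct}. We have $\P(Z=X|V)>0$ and $\E[W|V,Z]=Z$, so $\P(W\ge X|V)>0$. Hence $\kappa([X,\infty))>\beta$ a.s.

\medskip\emph{Step 2: enlarging $\F_0$.}
This step is the decomposition of \cite[Lemmas 2.2 and 3.2]{ABKP}. If $\kappa=\delta_X$, its bias is $1$. Otherwise let $\kappa^-$ be the normalized restriction of $\kappa$ to $(-\infty,X)$, and let $\ell<X$ be its mean. By Step 1,
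\[
X-\ell=\int_{[X,M]}(w-\ell)\,\kappa(dw)>\beta(M-\ell).
\]
So $b(w):=(X-\ell)/(w-\ell)$ lies in $(\beta,1]$ for $w\in[X,M]$, and $\kappa(dw)/b(w)$ is a probability on $[X,M]$. Moreover,
\[
\kappa=\int_{[X,M]}\big(b(w)\delta_w+(1-b(w))\kappa^-\big)\,\frac{\kappa(dw)}{b(w)} .
\]
Each law in this mixture has mean $X$ and bias $b(w)>\beta$. Adjoining the mixing variable $w$ to $\F_0$ gives a strongly $\beta$-biased martingale.
\end{proof}

\subsection{Test functions for the strong order}

The envelope $g_\beta$ is an infimum of continuous functions $x\mapsto\int g(x+w)\,\rho(dw)$, and $g_\beta\le g$. Thus the left side of \eqref{eq:S} is well defined in $[-\infty,\infty)$.

\begin{lemma}\label{lem:dual}
Whether or not $\beta$ is resonant, the condition in Theorem~\ref{thm:strong} holds if and only if there are $\beta$-biased martingales from $\mu$ to $\nu$ with $\P(\Gamma=\beta)$ arbitrarily small.
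\end{lemma}

\begin{proof}
We use \cite[Theorem 3.1]{BaBePa} in the following form, which requires no convexity. If $c:\R\times\Pc_1(\R)\to[0,\infty]$ is lower semicontinuous, then
\[
\inf\E[c(X,\kappa)]=\sup_g\{\mu(g^c)-\nu(g)\},\qquad g^c(x):=\inf_\rho\{\rho(g)+c(x,\rho)\}.
\]
The infimum runs over random pairs $(X,\kappa)$ with $X\sim\mu$ and $\E[\kappa]=\nu$. The supremum runs over all $g\in C_L(\R)$ that are bounded below. It may be extended to all of $C_L(\R)$, since $g^c(X)\le\kappa(g)+c(X,\kappa)$.

Fix $\gamma\in(\beta,1)$. Let $c(x,\rho)=\mathbf 1_{\{\Gamma(\rho)<\gamma\}}$ if $\bar\rho=x$ and $\Gamma(\rho)\ge\beta$, and let $c=\infty$ otherwise. For $a>0$ the set $\{\rho:\Gamma(\rho)\ge a\}$ is closed. Indeed, along a convergent sequence in this set the peaks are bounded by tightness. If $m$ is a limit point of the peaks, the limit law gives mass $0$ to $(m,\infty)$ and mass at least $a$ to $m$.

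So $c$ is lower semicontinuous, and $g^c=g_\gamma\wedge(g_\beta+1)$. Therefore
\[
\sup_{g\in C_L(\R)}\big\{\mu(g_\gamma\wedge(g_\beta+1))-\nu(g)\big\}=\inf\P(\Gamma<\gamma),
\]
where the infimum is over $\beta$-biased martingales from $\mu$ to $\nu$, and $\inf\emptyset=\infty$. For each such martingale, $\P(\Gamma<\gamma)\downarrow\P(\Gamma=\beta)$ as $\gamma\downarrow\beta$. Taking the infimum over $\gamma$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Necessity follows from Lemma~\ref{lem:dual}. For sufficiency, that lemma provides $\beta$-biased martingales from $\mu$ to $\nu$ with $\P(\Gamma=\beta)$ arbitrarily small. In particular admissible laws exist. We construct a strictly admissible one and then apply Theorem~\ref{thm:strict}.

\medskip\emph{Step 1: a law with the fewest equalities.}
Admissible laws have densities in the separable space $L^1(\nu)$. Choose a sequence $(\theta_j)_{j\ge1}$ of admissible laws that is dense among them in total variation, and put $\eta:=\sum_j2^{-j}\theta_j$. By \eqref{eq:layer},
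\[
D_\theta(y,I)=\int_I(w-y)_+\,\nu(dw)-\int_0^\infty\max\{0,\ \theta(I)-F_\mu(y+t),\ \theta(I)-F_\theta(y+t/\beta)\}\,dt .
\]
The last integrand is convex in $\theta$. So $D_\eta\ge\sum_j2^{-j}D_{\theta_j}$, and $\eta$ is admissible. For $\theta\le\nu/\beta$ the integrand is bounded by the integrable function $\mu((y+t,\infty))+\nu((y+t/\beta,\infty))/\beta$. So $\theta\mapsto D_\theta(y,I)$ is continuous in total variation on the admissible laws. It follows that
\begin{equation}\label{eq:generic}
\Zc_\eta\subseteq\Zc_\theta\qquad\text{for every admissible }\theta .
\end{equation}
Let $E:=\{u\in(0,1):(Q_\mu(u),Q_\eta(u))\in N_\eta\}$. We must show that $\lambda(E)=0$.

\medskip\emph{Step 2: for $u\in E$ and admissible $\theta$ we have $Q_\theta(u)\le Q_\eta(u)$, with equality if there is a strict witness.}
Let $(y,I)$ be a witness for $(x,m):=(Q_\mu(u),Q_\eta(u))$. Put $C:=\int_I(w-y)_+\,\nu(dw)$ and $f_\theta:=\varphi_y(Q_\mu,Q_\theta)$. The functions $f_\theta$ are nonnegative, nondecreasing and left-continuous, and $f_{\eta_*}\le f_\theta$. Since $u\le\eta(I)$ and $f_\eta(u)>0$, we have $C=\int_0^{\eta(I)}f_\eta\,d\lambda>0$.

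Apply Lemma~\ref{lem:splice} to $\theta$ at the level $\theta(I)$. The resulting law still gives mass $\theta(I)$ to $I$. Using \eqref{eq:generic} for $\theta$, for this law and for $\eta_*$, we get
\[
0<C=\int_0^{\theta(I)}f_\theta\,d\lambda=\int_0^{\theta(I)}f_{\eta_*}\,d\lambda=\int_0^{\eta_*(I)}f_{\eta_*}\,d\lambda .
\]
As $f_{\eta_*}$ is nondecreasing, the last equality forces $\theta(I)=\eta_*(I)$. The middle equality and left-continuity then give $f_\theta(v)=f_{\eta_*}(v)$ for every $v\in(0,1)$ with $v\le\eta_*(I)$. Both conclusions hold for $\eta$ as well. Hence $f_\theta(u)=f_\eta(u)$, that is,
\[
\max\{0,\ x-y,\ \beta(Q_\theta(u)-y)\}=\beta(m-y)>0 .
\]
This gives $Q_\theta(u)\le m$. For a strict witness we have $x-y<\beta(m-y)$, and then $Q_\theta(u)=m$.

\medskip\emph{Step 3: for admissible $\theta$, the set $E':=\{u\in E:Q_\theta(u)<Q_\eta(u)\}$ is null.}
Let $u\in E'$, and suppose first that $m=Q_\eta(u)$ is not an atom of $\eta$. Then $F_\eta(m)=u$, while $F_{\theta_j}(m)\ge u$ for all $j$ by Step 2. So $F_{\theta_j}(m)=u$ for all $j$, and $F_\theta(m)=u$ by density. Thus $F_\theta$ equals $u$ on the nondegenerate interval $[Q_\theta(u),m]$. Only countably many $u$ have this property.

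Now let $m$ be an atom of $\eta$, and suppose that $E'_m:=E'\cap\{Q_\eta=m\}$ has positive measure. By Step 2, none of the pairs $(Q_\mu(u),m)$ with $u\in E'_m$ has a strict witness. But a witness for $(x',m)$ is a strict witness for $(x,m)$ whenever $x<x'$. So $Q_\mu$ takes a single value $x$ on $E'_m$, and a witness $(y,I)$ for $(x,m)$ satisfies
\[
x=\beta m+(1-\beta)y,\qquad y<m .
\]
Here $x$ is an atom of $\mu$, and $m$ is an atom of $\nu\ge\beta\eta$.

Take a $\beta$-biased martingale with $(X,M)=(Q_\mu(V),Q_\eta(V))$, as in Lemma~\ref{lem:construct}. The event $\{X=x,M=m\}$ has positive probability. On it, \eqref{eq:slack} gives
\[
\int(w-y)_+\,\kappa(dw)=\beta(m-y)=x-y\quad\text{a.s.}
\]
Since the integral equals $\beta(m-y)$, the restriction of $\kappa$ to $(y,\infty)$ is $\beta\delta_m$. Since it equals $\bar\kappa-y$, there is no mass below $y$. Hence $\kappa=\beta\delta_m+(1-\beta)\delta_y$, and $y$ is an atom of $\nu$ too. This makes $\beta$ resonant, contrary to our assumption. As $\eta$ has at most countably many atoms, $E'$ is null.

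\medskip\emph{Step 4: conclusion.}
Take any $\beta$-biased martingale from $\mu$ to $\nu$, and let $\theta$ be the law of its peak. By Steps 2 and 3, $Q_\theta=Q_\eta$ almost everywhere on $E$. By \eqref{eq:generic} and Lemma~\ref{lem:blocked},
\[
\lambda(E)\le\lambda\{(Q_\mu,Q_\theta)\in N_\eta\}\le\P(\Gamma=\beta).
\]
The right side can be made arbitrarily small, so $\lambda(E)=0$.
\end{proof}

\section{Strong biased order and trees}

In this section we prove Theorem~\ref{thm:analytic}. To each tree we attach a mixture of two-point laws, exactly one of which has bias equal to $\beta$. This defect can be handed from a node to any of its children, and its mass can be made as small as we like in the process. We show that it can be removed altogether exactly when the tree has an infinite branch.

\subsection{Marginals attached to a tree}

For $\tau\in[0,1]$ put
\[
l(\tau):=-\frac{1+5\tau}{1-\beta},\qquad r(\tau):=\frac{1+6\tau}{\beta}.
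\]
For $x,\sigma,\tau\in[0,1]$, let $K(x;\sigma,\tau)$ be the law on $\{l(\sigma),r(\tau)\}$ with mean $x$. Its bias exceeds $\beta$ exactly when
\begin{equation}\label{eq:bias}
x>\beta r(\tau)+(1-\beta)l(\sigma)=6\tau-5\sigma .
\end{equation}
Let $\N^{<\N}$ be the set of finite sequences in $\N=\{0,1,\dots\}$, and write $sn$ for the $n$-th child of $s$. Starting from $a_\emptyset=0$ and $e_\emptyset=1/4$, define
\[
b_s:=a_s+e_s,\qquad c_s:=a_s+2e_s,\qquad e_{sn}:=2^{-n-2}e_s,\qquad a_{sn}:=c_s+4e_{sn}.
\]
The intervals $[a_{sn},a_{sn}+4e_{sn})$ are disjoint subsets of $(c_s,a_s+4e_s)$, and they move left as $n$ grows. So all these numbers lie in $[0,1)$, and
\begin{equation}\label{eq:KB}
t<_{KB}s\quad\Longrightarrow\quad a_t>c_s .
\end{equation}
Here $<_{KB}$ is the Kleene--Brouwer order: $t<_{KB}s$ if $t$ properly extends $s$, or if $t$ has the smaller entry at the first place where they differ. Set
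\[
G_s:=K(c_s;b_s,b_s),\qquad H_s:=K(b_s;a_s,a_s),\qquad B_s:=K(b_s;b_s,b_s).
\]
The laws $G_s$ and $H_s$ have bias greater than $\beta$, and $B_s$ has bias $\beta$.

For a law $\rho$ write $\hat\rho:=(\delta_{\bar\rho},\rho)$. Call a pair of finite measures on $[l(1),r(1)]$ \emph{strong} if it is a nonnegative multiple of a pair in the order $\sbbc$. Then $\hat\rho$ is strong if $\Gamma(\rho)>\beta$. A countable sum of strong pairs with finite total mass is strong, because the index of the summand can be included in $\F_0$.

Fix summable weights $w_s>0$, $s\in\N^{<\N}$. A \emph{tree} is a nonempty set $\Sigma\subseteq\N^{<\N}$ closed under initial segments. Let $(\mu_\Sigma,\nu_\Sigma)$ be the normalization to mass one of
\begin{equation}\label{eq:tree}
\hat B_\emptyset+\sum_{s\in\Sigma}w_s(\hat G_s+\hat H_s).
\end{equation}

\begin{lemma}\label{lem:wf}
If $\Sigma$ has no infinite branch, then $\mu_\Sigma\sbbc\nu_\Sigma$ fails.
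\end{lemma}

\begin{proof}
List all laws in \eqref{eq:tree} except $B_\emptyset$ and $H_\emptyset$ as $K_i=K(x_i;\tau_i,\tau_i)$, in order of decreasing $\tau_i$. Since $\Sigma$ has no infinite branch, $<_{KB}$ well-orders it \cite[(2.12)]{Ke}. By \eqref{eq:KB} our list is well-ordered, and its last member is $G_\emptyset$. We have $\tau_i<x_i$. All laws after $K_i$, as well as $B_\emptyset$ and $H_\emptyset$, have mean at most $\tau_i$ and are carried by $[l(\tau_i),r(\tau_i)]$. Unless $K_i$ is the last member, no other law in \eqref{eq:tree} charges its two atoms.

Suppose there is a strongly $\beta$-biased martingale from $\mu_\Sigma$ to $\nu_\Sigma$. Fix $i$, and assume that $\law(Y|X=x_j)=K_j$ for all $j$ before $i$. The events $\{X=x_j\}$ then use up the atoms of $\nu_\Sigma$ at $l(\tau_j)$ and $r(\tau_j)$, and they do not reach $r(\tau_i)$. Off these events, $\kappa$ is therefore carried by $[l(\tau_i),r(\tau_i)]$, and either $X=x_i$ or $X\le\tau_i$.

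If such a $\kappa$ charges $r(\tau_i)$, this point is its peak and has mass greater than $\beta$. Then $X>\beta r(\tau_i)+(1-\beta)l(\tau_i)=\tau_i$, so $X=x_i$. Consequently
\begin{equation}\label{eq:markov}
\nu_\Sigma(\{r(\tau_i)\})=\P(X=x_i,\ Y=r(\tau_i))\le\mu_\Sigma(\{x_i\})\,K_i(\{r(\tau_i)\}).
\end{equation}
The inequality is Markov's inequality for $Y-l(\tau_i)$ given $X=x_i$. Equality in it forces $\law(Y|X=x_i)=K_i$.

If $i$ is not last, the two ends of \eqref{eq:markov} are equal by construction. By transfinite induction, \eqref{eq:markov} therefore holds for the last $i$. For that $i$ the left end exceeds the right end by the contribution of $B_\emptyset$, a contradiction.
\end{proof}

\subsection{Moving the defect along a branch}

\begin{lemma}\label{lem:exchange}
Let $t$ be a child of $s$, and let $\alpha,\varepsilon>0$. For all sufficiently small $\alpha'>0$, the pair
\[
\alpha\hat B_s+\varepsilon(\hat G_s+\hat H_t+\hat G_t)-\alpha'\hat B_t
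\]
is strong.
\end{lemma}

\begin{proof}
Put $L_1:=K(b_s;b_t,b_s)$ and $L_2:=K(c_s;b_t,a_t)$. Both have bias greater than $\beta$ by \eqref{eq:bias}, because $b_t>b_s$ and $6a_t-5b_t=c_s-e_t$. The signed measures
\[
E_1:=L_1-B_s,\qquad E_2:=L_2-G_s,\qquad E_3:=B_t-H_t
\]
have zero mass and zero first moment, and are carried by $[l(b_t),r(b_t)]$. In the interior of this interval:
\begin{itemize}
\item $E_1$ is positive only at $r(b_s)$;
\item $E_2$ is negative at $r(b_s)$, and positive only at $r(a_t)$;
\item $E_3$ is negative at $r(a_t)$, and nowhere positive.
\end{itemize}
Choose first $p>0$ and then $q>0$ so large that $E:=E_1+pE_2+qE_3$ is nonpositive in the interior. For small $h>0$ put
\[
\rho_1:=B_s+\frac h\alpha E_1,\qquad \rho_2:=G_t-\frac h\varepsilon E .
\]
Then $\rho_1$ is a proper convex combination of $B_s$ and $L_1$, which have the same peak. So $\Gamma(\rho_1)>\beta$. Also $\rho_2$ is a probability with peak $r(b_t)$ and bias close to $\Gamma(G_t)>\beta$. For $\alpha'=hq$, the pair in the statement equals
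\[
\alpha\hat\rho_1+(\varepsilon-hp)\hat G_s+hp\,\hat L_2+(\varepsilon-hq)\hat H_t+\varepsilon\hat\rho_2 ,
\]
which is a sum of strong pairs when $h$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
Consider the probabilities $P$ on $\Pc_1(\R)$ with $\iint|w|\,\rho(dw)P(d\rho)<\infty$ and $P(\Gamma(\rho)>\beta)=1$. They form a Borel set. The strong order is its image under the Borel map $P\mapsto\int\hat\rho\,P(d\rho)$, and so is analytic.

Trees form a closed subset of $\{0,1\}^{\N^{<\N}}$, and those with an infinite branch form a complete analytic set \cite[(27.1)]{Ke}. The map $\Sigma\mapsto(\mu_\Sigma,\nu_\Sigma)$ is continuous, because the weights are summable and the supports are uniformly bounded. In view of Lemma~\ref{lem:wf}, completeness follows if we show that \eqref{eq:tree} is strong whenever $\Sigma$ has an infinite branch $\emptyset=s_0,s_1,s_2,\dots$

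Put $\varepsilon_n:=\frac12\min\{w_{s_n},w_{s_{n+1}}\}$ and $\alpha_0:=1$. By Lemma~\ref{lem:exchange} we can choose $0<\alpha_{n+1}\le2^{-n}$ recursively so that
\[
\alpha_n\hat B_{s_n}+\varepsilon_n(\hat G_{s_n}+\hat H_{s_{n+1}}+\hat G_{s_{n+1}})-\alpha_{n+1}\hat B_{s_{n+1}}
\]
is strong. Sum over $n$. The terms involving $B$ telescope to $\hat B_\emptyset$. Each $\hat G_s$ and each $\hat H_s$ receives total weight at most $w_s$. Adding the unused multiples of these strong pairs shows that \eqref{eq:tree} is strong.

Finally, suppose that $\mathcal G$ and $R$ as in the statement exist. Then the complement of the strong order is the projection of a Borel set, and so is analytic. By Souslin's theorem \cite[(14.11)]{Ke} the strong order would be Borel. A complete analytic set is not Borel.
\end{proof}

The same construction shows that the hypothesis of Theorem~\ref{thm:strong} is needed even for finitely supported marginals.

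\begin{example}\label{ex:finite}
Let $\Sigma$ consist of the root and one child. By Lemma~\ref{lem:exchange} there are $\beta$-biased martingales from $\mu_\Sigma$ to $\nu_\Sigma$ with $\P(\Gamma=\beta)$ arbitrarily small. By Lemma~\ref{lem:dual}, the condition in Theorem~\ref{thm:strong} holds. Yet $\mu_\Sigma\sbbc\nu_\Sigma$ fails, by Lemma~\ref{lem:wf}.
\end{example}

\end{document}
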